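\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{results}{Main results}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Restriction theorems for ampleness\\ of vector bundles and fibrations}
\author{Claude}
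\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient numerical condition for a vector bundle on a projective variety to be ample on a general complete intersection of large degree. The complete intersection may have any dimension, and the ground field any characteristic. More generally, we treat real divisor classes on the total space of an arbitrary projective morphism. For homogeneous fibrations the condition reduces to the positivity of a single polynomial.
\end{abstract}

\section{Introduction}

Let $E$ be a vector bundle on a projective variety $X\subset\PP^r$. When is $E$ ample on a general complete intersection of large degree in $X$? For curves the answer is classical, provided that $X$ is smooth and the characteristic is zero. By the restriction theorems of Mehta--Ramanathan \cite{MR}, Flenner \cite{Fle} and Langer \cite{Lan}, together with Hartshorne's description of ample bundles on a curve \cite{Har}, this happens exactly when all non-zero torsion-free quotients of $E$ have positive degree. For line bundles on fibrations, Finski \cite{Fin} proved an asymptotic Mehta--Ramanathan theorem for the slopes of direct images, and Zhang \cite{Zha} studied nefness over generic complete intersection curves.

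These results concern curves in the base. On a surface, slopes no longer decide ampleness, and the question is already non-trivial in rank one. Hassett, Lin and Wang \cite{HLW} showed that the ample cone may grow under restriction to an ample divisor. Conditions that prevent this are given in \cite{HLW,Jow}, and Ottem \cite{Ott} computed the larger cone for general hypersurfaces in $\PP^1\times\PP^n$. To our knowledge, no general criterion was available for complete intersections of dimension at least two.

\begin{results}
We answer the question in every dimension. The ground field $k$ is algebraically closed of arbitrary characteristic, varieties are integral but may be singular, and $c\geq1$ is an integer.

\begin{theorem}\label{thm:bundles}
Let $E$ be a vector bundle on a projective variety $X\subset\PP^r$. Let $\pi:\PP(E)\to X$ be its bundle of rank one quotients, $\xi$ the tautological class and $H$ the pull-back of the hyperplane class. The restriction of $E$ to the intersection of $X$ with $c$ general hypersurfaces of sufficiently large degrees is ample if and only if
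\[
 \xi^{\dim V-c}\cdot H^c\cdot V>0
\]
for every subvariety $V\subset\PP(E)$ with $\dim\pi(V)\geq c$.
\end{theorem}

It is natural that subvarieties of $\PP(E)$ appear, since ampleness itself is not characterized by the Chern numbers of $E$ on subvarieties of $X$ \cite{Ful76}. Since the proof is an induction over these subvarieties, it requires a statement about arbitrary morphisms. Given $\pi:P\to\PP^r$ and forms $F=(F_1,\dots,F_c)$ on $\PP^r$, write $P_F$ for the preimage of their common zero scheme.

\begin{theorem}\label{thm:main}
Let $\pi:P\to\PP^r$ be a morphism from a projective scheme, $H=\pi^*\cO(1)$ and $L\in N^1(P)_\R$. The following are equivalent:
\begin{enumerate}[(1),nosep]
\item $L^{\dim V-c}\cdot H^c\cdot V>0$ for every subvariety $V\subset P$ with $\dim\pi(V)\geq c$,
\item there is $a_0$ such that $L|_{P_F}$ is ample for general $F$ of any degrees $a_1,\dots,a_c\geq a_0$,
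\item $L|_{P_F}$ is ample for one tuple $F$ of forms of positive degrees.
\end{enumerate}
If these conditions hold and $L$ is $\pi$-ample, then the codimension of the set of $F$ for which $L|_{P_F}$ is not ample tends to infinity with $\min_i a_i$.
\end{theorem}

Relative ampleness is needed for the last assertion, because passing through a given point imposes only $c$ conditions on $F$. The integer $a_0$ depends on $L$, and we do not obtain an effective value for it.

The proof runs as follows. By induction and Riemann--Roch, a class slightly smaller than $L$ has a section on $P_F$. We differentiate this section in the family of all $P_F$, at a cost independent of the degrees. For this we use formal versions of the vector fields of Voisin \cite{Voi} and Siu \cite{Siu}. A multiplicity estimate in the style of Faltings \cite{Fal} and Ein--K\"uchle--Lazarsfeld \cite{EKL} then confines the negative curves to subvarieties whose degree is at most a constant times $\deg P_F$. We show that those not contained in a fibre lie in proper subvarieties of $P$ of bounded degree (Proposition~\ref{prop:extension}). The closest earlier statement of this kind is due to Chen and Yang \cite{CY}, for subvarieties of low degree of a general hypersurface. The subvarieties of $P$ obtained in this way depend on $F$, so the assertion about codimension is an essential part of the induction. As in \cite{MR}, we pass between different degrees by specializing to reducible hypersurfaces.

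If $P$ is homogeneous and $L$ is $\pi$-ample, condition (1) reduces to the positivity of one polynomial (Theorem~\ref{thm:homogeneous}). For instance, the real twist $\Omega_{\PP^n}\langle\lambda H\rangle$ is ample on a general complete intersection of dimension $j$ and large degree, where $0<j<n$, if and only if $\lambda>1+j/n$.
\end{results}

\section{Preliminaries}

We keep the notation of Theorem~\ref{thm:main}, with $r\geq1$. A class satisfying condition (1) will be called \emph{$c$-positive}. Note that $\dim\pi(V)\geq c$ if and only if $H^c\cdot V$ is numerically non-zero. A subvariety defined over an extension of $k$ specializes to an effective cycle with the same intersection numbers, so $c$-positivity is preserved by extension of the ground field. We may therefore assume that $k$ is uncountable.

Embed $P$ in $\PP^r\times\PP^N$ so that $\pi$ is the first projection. Degrees are taken with respect to $A=\cO(1,1)$. For $\ba=(a_1,\dots,a_c)$ put
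\[
 \A_\ba=\prod_{i=1}^c H^0(\PP^r,\cO(a_i)).
\]
For $F\in\A_\ba$ let $Y_F\subset\PP^r$ be its zero scheme. For a closed subset $V\subset P$ set $V_F=V\cap P_F$ and
\[
 B_\ba(V,L)=\{F\in\A_\ba: L|_{V_F}\text{ is not ample}\}.
\]

We will often use the openness of ampleness in projective families, which also holds for real classes. Indeed, a class that is ample on one member lies in the interior of a simplex whose vertices are rational classes with the same property. The same argument shows that if $L$ is ample on all members of a family of finite type, then so is every class close to $L$. In particular $B_\ba(V,L)$ is closed. It is a \emph{multicone}, that is, it is stable under scaling each $F_i$ separately, and so are its irreducible components.

\subsection*{Changing the degrees}

\begin{definition}
The pair $(V,L)$ has \emph{property} (R) if $\codim B_\ba(V,L)\to\infty$ as $\min a_i\to\infty$, where the empty set has infinite codimension. It is \emph{$e$-good in degree $\ba$} if there are subspaces $\Lambda_i\subset H^0(\PP^r,\cO(a_i))$ of dimension $e+1$ such that $\prod_i(\Lambda_i\setminus0)$ is disjoint from $B_\ba(V,L)$.
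\end{definition}

\begin{lemma}\label{lem:linear}
Let $B\subset\A_\ba$ be a closed multicone, and suppose that all $a_i\geq e$. Consider subspaces $\Lambda_i$ of dimension $e+1$. If $\codim B\leq e$, then $B$ meets every product $\prod_i(\Lambda_i\setminus0)$. If $\codim B>ce$, then it misses a general one.
\end{lemma}
\begin{proof}
The sets $\{F_i=0\}$ have codimension greater than $e$, so we may pass to the product of the projective spaces of forms. There a subvariety of codimension $j\leq e$ has positive intersection number with a product of linear spaces whose dimensions add up to $j$. It then meets every product of linear spaces of these dimensions. The second assertion is a dimension count.
\end{proof}

\begin{lemma}\label{lem:addition}
If $(V,L)$ is $e$-good in every degree $\ba\in\{a,a+1\}^c$, then it is $e$-good in every degree with $\min a_i\geq a^2$. Consequently, property \textup{(R)} holds as soon as, for every $e$, one has $\codim B_\ba(V,L)>e$ for $a\gg0$ and $\ba\in\{a,a+1\}^c$.
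\end{lemma}
\begin{proof}
Suppose that the pair is $e$-good in degrees $\ba$ and $\ba'$ which agree outside the $i$-th entry. The admissible tuples of subspaces form open subsets of products of Grassmannians, so we can choose them with $\Lambda_j=\Lambda'_j$ for $j\neq i$. Take $0\neq F'_i\in\Lambda'_i$ and replace $\Lambda_i$ by $F'_i\Lambda_i$. Since ampleness can be tested on irreducible components, the pair is $e$-good in the degree with $i$-th entry $a_i+a'_i$. Every integer at least $a^2$ is a sum of copies of $a$ and $a+1$. Treating the entries in turn gives the first assertion. The second follows from Lemma~\ref{lem:linear}.
\end{proof}

\begin{lemma}\label{lem:uniform}
Suppose that $P$ is a variety and that $(V,L)$ has property \textup{(R)} for every closed subset $V\subsetneq P$. Fix $e$.
\begin{enumerate}[(1),nosep]
\item Given such a $V$, every class $G$ close enough to $L$ satisfies $\codim B_\ba(V,G)>e$ for $\min a_i\gg0$.
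\item Given $b_0$, the union of the sets $B_\ba(V,L)$ over all subvarieties $V\subsetneq P$ of degree at most $b_0$ lies in a closed set of codimension greater than $e$, for $\min a_i\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product of the projective spaces $\PP(\Lambda_i)$ is complete. Hence being $e$-good in a given degree is an open condition, both on the class and on a member $V$ of a family of closed subsets. Applying this to the finitely many degrees in $\{a,a+1\}^c$, we get (1) from Lemmas~\ref{lem:linear} and~\ref{lem:addition}.

The subvarieties in (2) are the members of a family $(V_t)$ over a scheme $T$ of finite type. The same argument and the quasi-compactness of $T$ give $\codim B_\ba(V_t,L)>e+\dim T$ for all $t$ at once when $\min a_i\gg0$. Now project from $T\times\A_\ba$ to $\A_\ba$.
\end{proof}

\subsection*{Complete intersections in families of bounded codimension}

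In the next two lemmas $P$ is a variety with $n=\dim\pi(P)>c$. Put $d=\dim P-c$ and $f=\dim P-n$. Let $Z\subsetneq P$ be a closed subset such that $P\setminus Z$ is smooth and the non-empty fibres of $\pi|_{P\setminus Z}$ have dimension $f$.

We first need a Bertini theorem with a small exceptional set. Benoist \cite{Ben} proved such a theorem for embeddings. We use the counting method of Poonen and Slavov \cite{PS}, with higher moments in place of the variance.

\begin{lemma}\label{lem:bertini}
If $2l\leq\min a_i+1$, then the set of $F$ for which $P_F\setminus Z$ fails to be irreducible of dimension $d$ has codimension at least $l$.
\end{lemma}
\begin{proof}
This set is constructible. After spreading out and specializing as in \cite[Sect.~3]{PS}, we may suppose that everything is defined over a finite field. Choose $F\in\A_\ba(\F_q)$ uniformly at random, and let $q\to\infty$. Then
\[
 \#(P_F\setminus Z)(\F_q)=\sum_{x\in\pi(P)(\F_q)}n_x\mathbf 1_{F(x)=0},
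\]
where $n_x=O(q^f)$ counts the rational points of $P\setminus Z$ over $x$. The events $F(x)=0$ have probability $q^{-c}$, and any $2l$ of them are independent by interpolation. By the Lang--Weil estimate the mean is $(1+o(1))q^d$. In the expansion of the central moment of order $2l$, a term vanishes unless each of its points occurs at least twice. So this moment is $O(q^{2lf+l(n-c)})$. Since $d=f+n-c$, the probability of a deviation from the mean of at least $q^d/2$ is $O(q^{-l(n-c)})$.

Let $B$ be a variety contained in the exceptional set. Over a suitable quasi-finite cover of a dense open subset of $B$, all geometric components of the fibres are defined. As in \cite[Lem.~6.2]{PS}, for arbitrarily large $q$ we obtain at least a positive constant times $q^{\dim B}$ points $F\in B(\F_q)$ for which every geometric component of $P_F\setminus Z$ is defined over $\F_q$. These components have dimension at least $d$. So the number of rational points is either zero or at least $(2-o(1))q^d$. It follows that $\codim B\geq l(n-c)\geq l$.
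\end{proof}

Special members $P_F$ may have components in large fibres of $\pi$. The following lemma shows that these account for a small part of the degree.

\begin{lemma}\label{lem:residual}
Let $B\subset\A_\ba$ be an irreducible closed multicone of codimension at most $e<\min a_i$. Suppose that $P_F\setminus Z$ has pure dimension $d$ for general $F\in B$, and let $[P_F]^\circ$ be the closure of its fundamental cycle. Then, for general $F\in B$, we have a numerical equivalence
\[
 a_1\cdots a_c\,H^c\equiv[P_F]^\circ+R_F,
\]
where $R_F$ is effective of degree at most $\bigl(\prod a_i-\prod(a_i-e)\bigr)A^dH^c$.
\end{lemma}
\begin{proof}
Approach $F$ along a general line in $\A_\ba$. The limit cycle is effective and agrees with $[P_F]$ outside $Z$. This defines $R_F$.

Choose a general $F'$ of degrees $a_i-e$. Then $P_{F'}$ has pure dimension $d$, and no component lies in $Z$ or in a fibre of $\pi$. Choose two linear forms whose ratio is non-constant on each component. By Lemma~\ref{lem:linear}, $B$ contains a point $F^0=(F'_iF''_i)_i$, where the $F''_i$ are non-zero forms of degree $e$ in these two linear forms. No $F''_i$ vanishes on a component of $P_{F'}$.

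Thus a general linear space $T$ of codimension $d$ meets $P_{F'}$ in a finite scheme of length $\prod(a_i-e)A^dH^c$, which lies in an open subset of $P\setminus Z$ where $P_{F'}=P_{F^0}$. Isolated complete intersections on a smooth variety persist under deformation with the same total length. Hence, for general $F\in B$, the isolated points of $(T\cap P_F)\setminus Z$ have at least this total length. By B\'ezout's theorem, $\deg[P_F]^\circ\geq\prod(a_i-e)A^dH^c$.
\end{proof}

\subsection*{Hilbert functions}

For a subvariety $V\subset\PP^R$ of dimension $v\geq1$, let $I_V(t)$ be the space of forms of degree $t$ vanishing on $V$, and $h_V(t)$ its codimension. The function $h_V$ is non-decreasing, and for $t,q\geq1$ we have
\begin{gather}
 \binom{t+v}{v}\leq h_V(t)\leq t^v\deg V+v,\label{eq:H1}\\
 h_V(t)\geq\min\{\deg V,t/2\}\,\frac{(t/2)^v}{v!},\label{eq:H2}\\
 h_V(qt)\geq q(h_V(t)-1)+1.\label{eq:H3}
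\end{gather}
The upper bound is the minimal degree inequality for the $t$-th Veronese image of $V$. Projecting $V$ birationally onto a hypersurface gives $h_V(t)\geq\sum_i\binom{t-i+v}{v}$, with $0\leq i\leq\min\{\deg V-1,t\}$. This implies the lower bounds in \eqref{eq:H1} and \eqref{eq:H2}. Finally, \eqref{eq:H3} follows from the Hopf inequality $\dim(U_1U_2)\geq\dim U_1+\dim U_2-1$ for non-zero finite-dimensional subspaces of a domain over $k$.

\begin{definition}
A \emph{$t$-envelope} of a subvariety $W\subset\PP^R$ is an irreducible component of the zero set of $I_W(t)$ that contains $W$. A subvariety has \emph{at most $j$ parameters} if it is defined over an algebraically closed subfield of $k$ of transcendence degree at most $j$ over the prime field.
\end{definition}

\begin{lemma}\label{lem:envelope}
A $t$-envelope $V$ of $W$ satisfies $h_V(t)=h_W(t)$ and has at most $R\,h_W(t)$ parameters.
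\end{lemma}
\begin{proof}
By definition $I_V(t)=I_W(t)$. This is also the space of forms vanishing at $h_W(t)$ suitably chosen points of $W$. So $V$ is defined over the algebraic closure of the field generated by their affine coordinates.
\end{proof}

\section{Restriction theorems for ampleness}

Until the final part of this section we take $\ba\in\{a,a+1\}^c$ with $a$ large. Constants, and quantities described as bounded, are independent of $a$ and $F$.

\subsection*{Extending subvarieties of small degree}

The \emph{deficiency} $\df(F)$ is $\dim\A_\ba$ minus the transcendence degree, over the prime field, of the field generated by the coefficients of $F$. A very general point of a subvariety of $\A_\ba$ of codimension at most $e$ has deficiency at most $e$.

\begin{lemma}\label{lem:excess}
Let $V\subset\PP^r$ be a subvariety with at most $j$ parameters and $S\subset V\cap Y_F$ a subvariety. If $\dim V<\dim S+c$, then $\df(F)\geq h_S(a)-j$.
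\end{lemma}
\begin{proof}
Choose a chain $V=U_0\supset\dots\supset U_c\supset S$, where $U_i$ is a component of $V\cap\{F_1=\dots=F_i=0\}$. The assumption forces $U_{i-1}=U_i$ for some $i$. Then $F_i$ belongs to $I_{U_{i-1}}(a_i)$, a linear space of codimension at least $h_S(a)$. This space is defined over an algebraic extension of $k_1(F_1,\dots,F_{i-1})$, where $k_1$ is the given field of definition of $V$. Adding up transcendence degrees proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $\kappa>0$, depending only on $r$ and $c$, with the following property. Given $e$, if $a\gg0$ and $\df(F)\leq e$, then every subvariety $S\subset Y_F$ of dimension $\ell\geq1$ satisfies
\[
 h_S(a)\geq\kappa a^{\ell+c}\quad\text{and}\quad\deg S\geq\kappa a^c/2.
\]
\end{lemma}
\begin{proof}
Put $t_0=\lfloor a/(r+1)^r\rfloor$ and $t_i=(r+1)^it_0$. Choose $t_i$-envelopes $V_0\supset\dots\supset V_r$ of $S$. Their dimensions lie between $1$ and $r$, so $V_i=V_{i+1}=:V$ for some $i$. Set $\eta=h_V(t_i)\geq t_0+1$. By Lemma~\ref{lem:envelope} and \eqref{eq:H3}, the variety $V$ has at most $r\eta$ parameters and
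\[
 h_S(a)\geq h_V(t_{i+1})\geq(r+1)\eta-r.
\]
If $\dim V<\ell+c$, then Lemma~\ref{lem:excess} gives $e\geq\eta-r$, which is false for $a\gg0$. So $\ell+c\leq\dim V\leq r$, and $h_S(a)\geq\eta\geq t_0^{\ell+c}/r!$. This proves the first inequality. The second follows from \eqref{eq:H1}.
\end{proof}

\begin{lemma}\label{lem:graph}
Fix $C$, $e$ and $N'\geq0$. Let $a\gg0$ and $\df(F)\leq e$. Let $W\subset Y_F\times\PP^{N'}$ be a subvariety of dimension $\ell\geq1$ and degree at most $Ca^c$, generically finite over its image $S\subset Y_F$. Then $W$ lies in a subvariety of $\PP^r\times\PP^{N'}$ of dimension $\ell+c$ and bounded degree.
\end{lemma}
\begin{proof}
Use the Segre embedding in $\PP^R$. Fix $0<\eta\leq1$ with $RC\eta\leq\kappa/2$, put $t=\lfloor\eta a\rfloor$, and let $V$ be a $t$-envelope of $W$. It lies in $\PP^r\times\PP^{N'}$, as the latter is cut out by quadrics. We have
\[
 h_V(t)=h_W(t)\leq Ca^ct^\ell+\ell.
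\]
Hence $V$ and its image in $\PP^r$ have at most $\kappa a^{\ell+c}/2+R\ell$ parameters. This image contains $S$, so by Lemmas~\ref{lem:excess} and~\ref{lem:lower} it has dimension at least $\ell+c$. Thus $v=\dim V\geq\ell+c$. On the other hand, \eqref{eq:H2} shows that
\[
 \min\{\deg V,t/2\}\,t^{v-\ell-c}
\]
is bounded. For $a\gg0$ this forces $v=\ell+c$ and bounds $\deg V$.
\end{proof}

\begin{prop}\label{prop:extension}
Suppose that $P$ is a variety, and fix $C$ and $e$. Let $a\gg0$ and $\df(F)\leq e$. Then every subvariety $W\subset P_F$ with
\[
 \dim W<\dim P-c,\qquad\dim\pi(W)\geq1,\qquad\deg W\leq Ca^c
\]
lies in a subvariety $V\subsetneq P$ of bounded degree.
\end{prop}
\begin{proof}
Put $X=\pi(P)$, $S=\pi(W)$, $n=\dim X$, $\ell=\dim S$ and $g=\dim W-\ell$. We write $\zeta$ for the hyperplane class of the second factor in any of the products below. Since $X$ is fixed, Lemma~\ref{lem:excess} gives $\ell+c\leq n$. Moreover $\deg S\leq H^\ell\zeta^g\cdot W\leq Ca^c$. By Lemma~\ref{lem:graph} with $N'=0$, the variety $S$ lies in a subvariety $V_0\subset\PP^r$ of dimension $\ell+c$ and bounded degree. If $\ell+c<n$, a component of $\pi^{-1}(V_0)$ has the required properties.

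Suppose that $\ell+c=n$. Then $g<\dim P-n$. Choose a general linear projection $\rho:\PP^N\dashrightarrow\PP^{g+1}$. It is finite on a general fibre of $W\to S$, and the induced map $P\dashrightarrow X\times\PP^{g+1}$ is dominant. The closure of the image of $W$ is a prime divisor $W'\subset S\times\PP^{g+1}$ dominating $S$. Its multidegrees are at most those of $W$.

Over the smooth locus of the normalization of $S$, the strict transform of $W'$ is the divisor of a section of $\mathcal N\boxtimes\cO(\delta)$, for some line bundle $\mathcal N$. As $\delta\deg S=H^\ell\zeta^g\cdot W'$, Lemma~\ref{lem:lower} bounds $\delta$. The coefficients of the section have no common zero in codimension one. They define a rational map from $S$ to the projective space $\PP^{N'}$ of forms of degree $\delta$ on $\PP^{g+1}$. Let $\Gamma\subset S\times\PP^{N'}$ be its graph and put $d_i=H^{\ell-i}\zeta^i\cdot\Gamma$. Then $d_0=\deg S$ and
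\[
 d_1=H^{\ell-1}\zeta^{g+1}\cdot W'\leq Ca^c,
\]
because both sides of the equality compute the degree of $\mathcal N$ on a general curve section of the normalization of $S$. The Khovanskii--Teissier inequalities give $d_i\leq d_0(d_1/d_0)^i$. Since $\kappa a^c/2\leq d_0\leq Ca^c$, the degree of $\Gamma$ is at most a constant times $a^c$.

There are finitely many possibilities for $N'$. Lemma~\ref{lem:graph} therefore gives a subvariety $V'\supset\Gamma$ of $\PP^r\times\PP^{N'}$ of dimension $n$ and bounded degree. The union of the hypersurfaces $\{x\}\times\{Q=0\}$ over $(x,Q)\in V'$ has dimension at most $n+g$, so it does not contain $X\times\PP^{g+1}$. Consequently
\[
 \{(x,z)\in P: Q(\rho(z))=0\text{ for some }(x,Q)\in V'\}
\]
is a proper closed subset of $P$ containing $W$. Here $\rho$ is viewed as a tuple of linear forms. These subsets form a bounded family, as $\rho$ and $V'$ do.
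\end{proof}

\subsection*{The induction step}

The core of Theorem~\ref{thm:main} is the following statement.

\begin{prop}\label{prop:R}
If $L$ is $\pi$-ample and $c$-positive, then $(P,L)$ has property \textup{(R)}.
\end{prop}

We use induction on $\dim P$. Both hypotheses pass to closed subsets, and (R) can be checked on components. So we may assume that $P$ is a variety and that (R) holds for its proper closed subsets. Fix $e$. By Lemma~\ref{lem:addition} it suffices to exclude, for $a\gg0$, an irreducible component
\[
 B\subset B_\ba(P,L)\quad\text{with}\quad\codim B\leq e.
\]
If $n=\dim\pi(P)\leq c$, then Lemma~\ref{lem:excess} shows that $\pi(P)\cap Y_F$ is finite for very general $F\in B$. Then $L|_{P_F}$ is ample, a contradiction. From now on $n>c$ and $d=\dim P-c$.

We begin with some choices that do not depend on $a$. Fix a divisor $Z_1\in|A|$. By Lemma~\ref{lem:uniform}(1) there is a rational class $G$ such that
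\begin{equation}\label{eq:G}
 L-G\text{ is ample},\qquad G^dH^c>0,\qquad\codim B_\ba(Z_1,G)>e\ \text{ for }a\gg0.
\end{equation}
After rescaling $L$ and $G$ we may represent $G$ by a line bundle. Let $\gamma$ be a non-zero rational section of it. Choose an affine chart of $\PP^r$ meeting $\pi(P)$, and let $x=(x_1,\dots,x_r)$ be its coordinates, viewed in $k(P)$. Choose a separating transcendence basis $(t_i)$ of $k(P)$ and variables $u=(u_i)$. There is a unique homomorphism
\[
 \tau:k(P)\to k(P)[[u]],\qquad\tau(t_i)=t_i+u_i,
\]
of $k$-algebras that reduces to the identity modulo $(u)$. Its denominators are controlled by the classical argument of Eisenstein, which we recall.

\begin{lemma}\label{lem:eisenstein}
Let $R$ be a domain and $\sigma=(\sigma_1,\dots,\sigma_j)$. Let $\Phi\in R[[z,\sigma]]^j$ satisfy $\Phi(0,0)=0$ and $\Delta=\det J\neq0$, where $J=\partial_\sigma\Phi(0,0)$. The unique solution $\sigma(z)$ of $\Phi=0$ without constant term, over the fraction field of $R$, has coefficients in $R$ after the substitution $z=\Delta^2z'$.
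\end{lemma}
\begin{proof}
Write $\Phi(\Delta^2z',\Delta\sigma')=\Delta J\sigma'+\Delta^2\Theta(z',\sigma')$. The entries of $\Theta$ lie in the ideal $(z')+(\sigma')^2$ of $R[[z',\sigma']]$. The equation becomes $\sigma'=-\operatorname{adj}(J)\Theta$, which is solved over $R$ by iteration.
\end{proof}

\begin{lemma}\label{lem:charts}
There is a divisor $Z\in|bA|$ containing $Z_1$, for some $b$, with the following properties.
\begin{enumerate}[(1),nosep]
\item The open set $P\setminus Z$ is smooth with \'etale coordinates $(t_i)$. It maps to the chosen affine chart, with non-empty fibres of dimension $\dim P-n$, and $\gamma$ generates $G$ on it.
\item $P$ is covered by affine open sets $U$, each with a generator $\gamma_U$ of $G$ and an equation $h$ of $Z$, such that $hx_i\in\cO(U)$ and, after the substitution $u=hu'$, the series
\[
 \tau(\varphi)-\varphi\quad(\varphi\in\cO(U)),\qquad\tau(x_i)-x_i,\qquad\tau(g)/g-1\quad(g=\gamma/\gamma_U)
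\]
belong to $(u')\cO(U)[[u']]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a finite affine cover trivializing $G$ and $A$. Any $\varphi\in k(P)$ is a simple root of a polynomial $Q(t,\cdot)$. Apply Lemma~\ref{lem:eisenstein} to $Q(t+u,\varphi+\sigma)$, after clearing denominators. We obtain $0\neq h_\varphi\in\cO(U)$ such that $\tau(\varphi)-\varphi\in(u')\cO(U)[[u']]$ for $u=h_\varphi u'$. Any multiple of $h_\varphi$ also works.

Do this for the $x_i$, for $g$ and for finitely many generators of $\cO(U)$. Multiply the resulting elements together with denominators of the $x_i$ and of $1/g$. It is enough to choose $Z$ so large that (1) holds and that its equation on each $U$ is divisible by this product.
\end{proof}

Put $b_1=(2e+1)b$. Choose a rational number $\varepsilon>0$ so small that
\begin{equation}\label{eq:L0}
 L-L_0\text{ is ample},\quad\text{where}\quad L_0=G+d\varepsilon b_1A.
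\end{equation}

Now take $a\gg0$, and let $\cP\subset P\times B$ be the family of the schemes $P_F$. By Lemma~\ref{lem:bertini}, for general $F\in B$ there is exactly one irreducible component $M_F$ of $P_F$ not contained in $Z$, and it has dimension $d$. Hence, over a dense affine open set $B^\circ\subset B$, exactly one component $\cM$ of $\cP$ is not contained in $Z\times B^\circ$, and its fibres are supported on the $M_F$. We give $\cM$ and $M_F$ their reduced structures.

\begin{lemma}\label{lem:section}
After shrinking $B^\circ$, there is a non-zero section $s\in H^0(\cM,G^m)$ for some $m>0$ such that $\mu=\varepsilon m$ is an integer.
\end{lemma}
\begin{proof}
Let $K=k(B)$. The generic fibre $\cM_K$ is an integral projective scheme of dimension $d$. For an effective $d$-cycle, the absolute value of its intersection with $G^d$ is at most a constant times its degree. So Lemma~\ref{lem:residual} gives
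\[
 G^d\cdot[P_F]^\circ\geq a_1\cdots a_c\,G^dH^c-O(a^{c-1})>0.
\]
Both $[P_F]^\circ$ and the cycle of the general fibre of $\cM$ are positive multiples of $[M_F]$. Thus $G^d\cdot\cM_K>0$.

By \eqref{eq:G}, the bundle $G$ is ample on the Cartier divisor $Z_{1,K}$ that $Z_1$ cuts out on $\cM_K$. Fujita's vanishing theorem \cite{Fuj} gives $m_0$ such that $G^m\otimes A^j$ has no higher cohomology on $Z_{1,K}$ for $m\geq m_0$ and all $j\geq0$. For such $m$ and for $i\geq2$, the group $H^i(\cM_K,G^m\otimes A^j)$ is then independent of $j\geq0$, and so it vanishes by Serre's theorem. Therefore $h^0(\cM_K,G^m)\geq\chi(\cM_K,G^m)>0$ for all large $m$.
\end{proof}

Fix a very general point $F\in B^\circ$ and write $M=M_F$. Then $B$ is smooth at $F$, we have $\df(F)\leq e$, and $s|_M\neq0$. The next lemma constructs derivatives of $s$ on $M$. It is essential that $b_1$ does not depend on $a$.

\begin{lemma}\label{lem:derivatives}
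There are a divisor $D\in|b_1A|$ with $Z\subset D$ and $M\not\subset D$, and sections $s_\alpha\in H^0(M,G^m(|\alpha|D))$ indexed by multi-indices, such that $s_0=s|_M$ and the following holds. For every closed point $p\in M\setminus D$ the number $\nu(p)=\min\{|\alpha|:s_\alpha(p)\neq0\}$ is finite, and each $s_\alpha$ vanishes at $p$ to order at least $\nu(p)-|\alpha|$.
\end{lemma}
\begin{proof}
Regard the elements of $\A_\ba$ as $c$-tuples of polynomials in affine variables $y=(y_1,\dots,y_r)$. Near $F$, the variety $B$ is defined by a polynomial map $\lambda:\A_\ba\to\A^{e'}$, where $e'\leq e$, whose differential $d\lambda$ at $F$ is surjective with kernel $T=T_FB$.

\emph{The divisor.} Let $g_\iota(y;x)$ run through the tuples whose only non-zero entry, in some position $j$, is $(y_i-x_i)y^\beta$ with $|\beta|<a_j$. For each point $x\in\A^r$ they span the kernel of the evaluation map $\operatorname{ev}_x:\A_\ba\to k^c$. Hence the vectors $d\lambda(g_\iota(y;x))$ span $k^{e'}$ if and only if $\operatorname{ev}_x|_T$ is surjective.

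This fails for at most $e$ points $x$. Indeed, each failure gives a non-zero linear form on $\A_\ba$ which factors through $\operatorname{ev}_x$ and vanishes on $T$, and such forms at $e+1$ distinct points are independent by interpolation. Since $\pi(M\setminus Z)$ is infinite, we can choose a set $I$ of $e'$ indices such that
\[
 \Delta(x)=\det\bigl(d\lambda(g_\iota(y;x))\bigr)_{\iota\in I}
\]
does not vanish identically on $M$. If $e'=0$ we take $\Delta=1$. The polynomial $\Delta$ has degree at most $e$ in $x$. Put $D=(2e+1)Z+2\operatorname{div}\Delta(x)$. On a chart $U$ its equation is $\theta=h\,(h^e\Delta(x))^2$, so $D$ is effective and contains $Z$.

For $p\in M\setminus D$ the map $\operatorname{ev}_{x(p)}|_T$ is surjective. So $\cP$ is smooth at $(p,F)$ and coincides with $\cM$ near this point. Its tangent space consists of the pairs $(v,\dot F)\in T_pP\oplus T$ such that
\begin{equation}\label{eq:tangent}
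 \dot F+\sum_i dx_i(v)\,\frac{\partial F}{\partial y_i}\in\ker\operatorname{ev}_{x(p)}.
\end{equation}

\emph{A formal motion.} With new variables $w=(w_\iota)$, set
\[
 \widetilde F(y)=F(y-\tau(x)+x)+\sum_\iota w_\iota\,g_\iota(y;\tau(x)).
\]
This is a point of $\A_\ba$ with values in $k(P)[[u,w]]$, with constant term $F$, and
\begin{equation}\label{eq:incidence}
 \widetilde F(\tau(x))=F(x).
\end{equation}
Let $\sigma=(w_\iota)_{\iota\in I}$, and let $z$ consist of $u$ and the remaining $w_\iota$. The Jacobian determinant of $\lambda(\widetilde F)$ with respect to $\sigma$ at the origin is $\Delta(x)$. We solve $\lambda(\widetilde F)=0$ for $\sigma=\sigma(z)$ and substitute this into $\widetilde F$.

On a chart $U$, first multiply all the variables $u,w$ by $h$. By Lemma~\ref{lem:charts} the coefficients of $\widetilde F$ and $\lambda(\widetilde F)$ then lie in $\cO(U)$, and the Jacobian determinant becomes $h^{e'}\Delta(x)$. Lemma~\ref{lem:eisenstein} now shows that $\widetilde F(z)$ and all $\tau(\varphi)$, for $\varphi\in\cO(U)$, have coefficients in $\cO(U)$ after the substitution $z=\theta z'$.

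In particular we may restrict the coefficients to $M$, where $F(x)=0$. By \eqref{eq:incidence}, the pair $(\tau,\widetilde F)$ defines a homomorphism $\Psi$ to $k(M)[[z]]$ from the local ring of $\cP$, equivalently of $\cM$, at the generic point of $M\times\{F\}$. For each chart $U$ meeting $M$, it sends regular functions on $\cM\cap(U\times B^\circ)$ into $\cO(U\cap M)[[z']]$. Write
\[
 \Psi(s/\gamma^m)=\sum_\alpha c_\alpha z^\alpha,\qquad s_\alpha=c_\alpha\gamma^m.
\]
With $g=\gamma/\gamma_U$ we have
\[
 g^m\Psi(s/\gamma^m)=\Psi(s/\gamma_U^m)\,(\tau(g)/g)^{-m}\in\cO(U\cap M)[[z']].
\]
So $\theta^{|\alpha|}g^mc_\alpha$ is regular on $U\cap M$. This says that $s_\alpha\in H^0(M,G^m(|\alpha|D))$. Clearly $s_0=s|_M$.

\emph{Orders of vanishing.} For a closed point $p\in M\setminus D$ we have local homomorphisms
\[
 \cO_{\cM,(p,F)}\xrightarrow{\ \Psi\ }\cO_{M,p}[[z]]\longrightarrow k[[z]].
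\]
Their composite is surjective on tangent spaces. To see this, take $(v,\dot F)$ as in \eqref{eq:tangent}. Choose $u_i=dt_i(v)$, and choose $w$ so that $\sum w_\iota g_\iota(y;x(p))$ is the left-hand side of \eqref{eq:tangent}. The corresponding linear term of $\widetilde F$ is $\dot F$. Since $d\lambda(\dot F)=0$, the vector $(u,w)$ is tangent to the graph $\sigma=\sigma(z)$, as required.

The composite is thus a map of regular local rings that is injective on cotangent spaces, and so it preserves orders. Hence $\nu(p)$ is the order of $s$ at $(p,F)$. Applying $\Psi$ gives $\sum c_\alpha z^\alpha\in(\mathfrak m_p,z)^{\nu(p)}$, which is the last assertion.
\end{proof}

\begin{lemma}\label{lem:zero}
There are a constant $C$ and finitely many subvarieties $W\subsetneq M$ of degree at most $Ca^c$ such that every curve $\Gamma\subset M$ with $L_0\cdot\Gamma<0$ lies in $D$ or in one of these subvarieties.
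\end{lemma}
\begin{proof}
For $0\leq i\leq d$ let $\Sigma_i\subsetneq M\setminus D$ be the common zero set of the $s_\alpha$ with $|\alpha|\leq i\mu$. Its closed points are those with $\nu(p)>i\mu$. Consider the closures $W$ of the positive-dimensional varieties that are components of both $\Sigma_i$ and $\Sigma_{i+1}$, for some $i<d$. There are finitely many of them.

Suppose that $\Gamma\not\subset D$ and $L_0\cdot\Gamma<0$. For $|\alpha|\leq d\mu$ the bundle $G^m(|\alpha|D)$ has negative degree on $\Gamma$. So $\Gamma\setminus D\subset\Sigma_d$. Choose components $W_i$ of $\Sigma_i$ with $\Gamma\setminus D\subset W_d\subset\dots\subset W_0$. Their dimensions lie between $1$ and $d-1$, so two consecutive ones coincide. Hence $\Gamma$ lies in one of our subvarieties.

It remains to bound the degree of such a $W$. Choose $b_2$ so that $b_2A-G$ is globally generated on $P$, and put $b_3=b_2+\lceil d\varepsilon b_1\rceil$. Multiply each $s_\alpha$ with $|\alpha|\leq i\mu$ by all sections of the globally generated bundle $A^{mb_3}\otimes G^{-m}(-|\alpha|D)$. The products span a linear system in $|mb_3A|$ on $M$ whose base locus outside $D$ is $\Sigma_i$. By Lemma~\ref{lem:derivatives}, its members vanish to order at least $\mu$ at each closed point of $\Sigma_{i+1}$.

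Let $q=d-\dim W$. Then $W$ is a component of the intersection of $q$ general members. A general linear space of codimension $\dim W$ meets $W$ in $\deg W$ distinct points, none of which lies in $D$ or in another component of that intersection. Each is an isolated point of the intersection of the $q$ members with the linear space, of multiplicity at least $\mu^q$ by \cite[Cor.~12.4]{Ful}. B\'ezout's theorem gives
\[
 \mu^q\deg W\leq(mb_3)^q\deg M.
\]
Since $\mu=\varepsilon m$ and $\deg M\leq a_1\cdots a_c\,A^dH^c$, the bound follows.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:R}]
Let $\Sigma\subset P_F$ be the union of $D_F$ and the subvarieties $W$ of Lemma~\ref{lem:zero}. If $\pi(W)$ is a point, then $L|_W$ is ample by assumption. Otherwise Proposition~\ref{prop:extension} places $W$ in a proper subvariety of $P$ of bounded degree. The components of $D$ also have bounded degree. Apply Lemma~\ref{lem:uniform}(2) with a common bound $b_0$ for these degrees. For $a\gg0$ the resulting closed set has codimension greater than $e$, so it does not contain the very general point $F\in B$. We conclude that $L|_\Sigma$ is ample.

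By \eqref{eq:L0} the class $A'=L-L_0$ is ample. Choose $0<\delta<1$ so that $L-\delta A'$ is still ample on $\Sigma$. A curve in $P_F$ that is not contained in $\Sigma$ lies in $M$ and has non-negative degree on $L_0$. It therefore has positive degree on $L-\delta A'=L_0+(1-\delta)A'$. Thus $L-\delta A'$ is nef on $P_F$, and $L|_{P_F}$ is ample. This contradicts $F\in B$.
\end{proof}

\subsection*{The case of an arbitrary class}

It remains to remove the hypothesis of relative ampleness. We use the Nakai--Moishezon criterion for real classes: a class on a projective scheme is ample if its top self-intersection on every positive-dimensional subvariety is positive \cite{CP,FM}.

\begin{lemma}\label{lem:fibres}
If $L$ is $c$-positive, then the closed set $\Xi\subset\PP^r$ of points over which $L$ is not ample on the fibre has dimension less than $c$.
\end{lemma}
\begin{proof}
Otherwise choose a subvariety $S\subset\Xi$ of dimension $c$. The fibre over each closed point of $S$ contains a positive-dimensional subvariety on which $L$ has non-positive top self-intersection. The relative Hilbert scheme has countably many components and $k$ is uncountable. So there is a flat family of such subvarieties, of some dimension $j$, over a variety that is dominant and generically finite over $S$. Let $V\subset P$ be the closure of their union. Then $\dim V=j+c$ and $\pi(V)=S$. The number $L^jH^c\cdot V$ is a positive multiple of the degree of $L^j$ on a member of the family. This contradicts $c$-positivity.
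\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bundles}]
Clearly (2) implies (3). Assume (3), and let $V$ be a subvariety with $\dim\pi(V)\geq c$. By openness we may take $F$ general. Then $V_F$ is non-empty of pure dimension $\dim V-c$, and it supports a non-zero effective cycle of class $a_1\cdots a_c\,H^c\cdot V$. This gives (1).

Assume (1). We may take $P$ reduced. Put $U=\PP^r\setminus\Xi$. By openness, $L=\sum\lambda_iL_i$ with $\lambda_i>0$ and line bundles $L_i$ that are relatively ample over $U$. For suitable $m_i,n_i>0$, the global sections of $L_i^{m_i}\otimes H^{n_i}$ define a closed embedding of $\pi^{-1}(U)$ in $U\times\PP^{N_i}$. Let $P'$ be the closure of $\pi^{-1}(U)$ in $\PP^r\times\prod_i\PP^{N_i}$. Write $\zeta_i$ for the hyperplane class of $\PP^{N_i}$ and set
\[
 L'=\sum_i\frac{\lambda_i}{m_i}(\zeta_i-n_iH).
\]
This class is relatively ample over $\PP^r$, and $(P',L')$ agrees with $(P,L)$ over $U$. By Lemma~\ref{lem:fibres}, a general $Y_F$ lies in $U$. The numbers in (1) are computed on the intersections $V_F$ for general $F$, so $L'$ is $c$-positive. Proposition~\ref{prop:R} for $(P',L')$ now gives (2).

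The last assertion of Theorem~\ref{thm:main} is Proposition~\ref{prop:R}. Theorem~\ref{thm:bundles} is the case $P=\PP(E)$ and $L=\xi$.
\end{proof}

\section{Application: homogeneous fibrations}

When the subvarieties of $P$ can be moved, they need not be tested individually.

\begin{theorem}\label{thm:homogeneous}
Suppose that a connected algebraic group acts transitively on the variety $P$, that $c<\dim\pi(P)$ and that $L$ is $\pi$-ample. Then $L|_{P_F}$ is ample for general $F$ of sufficiently large degrees if and only if
\[
 (L+tH)^{\dim P-c}\cdot H^c>0\qquad\text{for all }t\geq0.
\]
\end{theorem}
\begin{proof}
The condition is necessary because $H$ is nef. For the converse, put $d=\dim P-c$ and $L_t=L+tH$. By Theorem~\ref{thm:main}, the set of $t$ for which $L_t$ is $c$-positive is open and stable under increasing $t$. It contains all large $t$. If it does not contain $0$, it is therefore an interval $(t_0,\infty)$ with $t_0\geq0$. By the hypothesis there is $\varepsilon>0$ such that
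\[
 L_t^dH^c>d\varepsilon\,L_t^{d-1}AH^c
\]
for all $t$ close to $t_0$.

Fix such a $t>t_0$. Choose $F$ so that $P_F$ is irreducible of dimension $d$ and $L_t$ is ample on it. Recall Siu's criterion \cite[Thm.~2.2.15]{Laz}: a difference $\alpha-\beta$ of nef classes on a $d$-dimensional variety is big if $\alpha^d>d\alpha^{d-1}\beta$. Hence, on the reduction of $P_F$, the class $L_t-\varepsilon A$ is represented by a positive combination $D$ of effective Cartier divisors.

Let $V\subset P$ be any subvariety of dimension $j+c$, with $j\geq1$. A general translate of $V$ meets both $P_F$ and the support of $D$ properly. It follows that $L_t^jH^c\cdot V\geq\varepsilon L_t^{j-1}AH^c\cdot V$. Applying this again to the components of successive hyperplane sections of $V$, we obtain
\[
 L_t^jH^c\cdot V\geq\varepsilon^jA^jH^c\cdot V.
\]
The right-hand side does not depend on $t$, and it is positive when $\dim\pi(V)\geq c$. Letting $t$ tend to $t_0$ shows that $L_{t_0}$ is $c$-positive, a contradiction.
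\end{proof}

For $\lambda\in\R$, the twist $E\langle\lambda H\rangle$ is called ample if $\xi+\lambda H$ is ample on $\PP(E)$.

\begin{cor}
Let $0<j<n$. The twist $\Omega_{\PP^n}\langle\lambda H\rangle$ is ample on a general $j$-dimensional complete intersection of sufficiently large degrees if and only if $\lambda>1+j/n$.
\end{cor}
\begin{proof}
The variety $\PP(\Omega_{\PP^n})$ is a flag variety, so Theorem~\ref{thm:homogeneous} applies with $c=n-j$. The number $(\xi+\lambda H)^{n-1+j}H^{n-j}$ is the $j$-th Segre number of the twist. By the Euler sequence it is the coefficient of $z^j$ in $(1-\lambda z)/(1-(\lambda-1)z)^{n+1}$, which equals
\[
 \frac1j\binom{n+j-1}{j-1}(\lambda-1)^{j-1}(n\lambda-n-j).
\]
This polynomial in $\lambda$ has positive leading coefficient, and its largest root is $1+j/n$.
\end{proof}

\end{document}
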